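\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Mh}{\widehat M}
\newcommand{\Mt}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pen}{\operatorname{pen}}

\begin{document}
\title{Cluster Tree Inference for Arbitrary Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hierarchical clustering of a random graph drawn from a graphon. The target is the cluster tree of Eldridge, Belkin and Wang, which was known to be estimable for dense graphs and piecewise Lipschitz graphons. We give a polynomial-time estimator that recovers almost all merge heights for \emph{every} graphon, as soon as the degree diverges. With a stricter calibration it is honest: whatever the graphon, with high probability it overestimates no merge height. It then recovers \emph{all} merge heights at degrees much larger than $\log n$, under a condition that we call visibility. Both degree thresholds are sharp, and visibility is necessary and sufficient for honest consistency under all reweightings of the latent distribution.
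\end{abstract}

\section{Introduction}
To say that a clustering method is consistent, one needs population clusters for it to converge to. For a density, these are the connected components of the superlevel sets, which form Hartigan's cluster tree \cite{Hartigan}. Robust versions of single linkage recover this tree \cite{CD}, and they do so in the strong sense of merge distortion \cite{EBW15}.

For networks, the standard nonparametric model is the graphon, a symmetric function $W$ that gives the probability of an edge in terms of two unobserved positions. Building on Janson's notion of connectedness \cite{Janson}, Eldridge, Belkin and Wang \cite{EBW16} defined the cluster tree of an arbitrary graphon. They showed that single linkage recovers it from any estimate of the edge probabilities that is consistent in max-norm. They obtained such an estimate by modifying neighborhood smoothing \cite{ZLZ}, for dense graphs and for graphons that are Lipschitz on the blocks of a finite partition. This leaves open the general consistency problem: for which graphons, and at which sparsity, can the tree be recovered? To our knowledge, their theorem is still the best available answer. Other consistency results for clustering in graphon models, such as \cite{DGKR,CJKL}, concern different targets.

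Much more is known about estimating $W$ in an integrated norm. Minimax rates are available for block models and smooth graphons \cite{GLZ,KTV}, and consistency holds with no smoothness at all \cite{Chatterjee,BCCG}. These results do not carry over to the tree by plug-in. An arbitrarily thin bridge merges two clusters while changing $W$ arbitrarily little in $L^2$. On the other hand, max-norm estimation is impossible even for simple discontinuous graphons (Section \ref{sec:illustration}).

For densities on $\mathbb R^k$, the connectivity of superlevel sets can be recovered without sup-norm estimation, through image persistence \cite{BMT} or by thickening a histogram \cite{Henneuse}. Both methods rely on the Euclidean geometry of the observations. The vertices of a graph have no observed positions, so for a histogram to be thickened here, both its cells and the thickening must be read from the edges.

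\subsection*{Contribution}
We construct an estimator that uses only those connections that the data certify. It has four steps:
\begin{itemize}
\item Compute a sequence of histograms of the adjacency matrix by the Frieze--Kannan iteration.
\item Keep the pairs of cells for which a cut-norm computation proves that most of their vertices lie in a single cluster. We call them cores.
\item Thicken each core by the vertices that send it many edges.
\item Link two cores when their thickenings share enough vertices, and attach each vertex to its best core.
\end{itemize}
Let the edge probabilities be $\rho W$. If $n\rho\to\infty$, the estimated merge heights converge on average over the pairs of vertices, for every graphon (Theorem \ref{thm:universal}). If $n\rho/\log n\to\infty$, they converge uniformly for every \emph{visible} graphon (Theorem \ref{thm:uniform}). This class contains the class of \cite{EBW16}, all continuous graphons, and graphons whose edge probabilities cannot be estimated in max-norm.

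We also prove converses. Neither degree condition can be weakened, and there is a graphon for which no method converges in merge distortion (Proposition \ref{prop:sharp}). Moreover, among the estimators that do not overestimate merge heights, none covers a larger class than ours: every graphon that is not visible defeats all of them, after a reweighting of the latent distribution that leaves its tree unchanged (Theorem \ref{thm:converse}).

Several of the tools are classical. The histograms are those of \cite{FK}, computed with the algorithm of \cite{AN}; see \cite{CCF} for the sparse case. Cut-norm concentration for sparse graphs is used as in \cite{GV}. Bounding a semicontinuous functional from one side is the principle of \cite{Donoho}, and robust linkage rules appear in \cite{CD,BLG}.

Section \ref{sec:background} recalls the cluster tree and the cut norm, and Section \ref{sec:framework} sets up the model. The estimator and the theorems are stated in Section \ref{sec:results} and the proofs are in Section \ref{sec:proofs}. Section \ref{sec:illustration} works out an example. The Appendix proves a measure-theoretic lemma.

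\section{Background}\label{sec:background}
\subsection{Components, mergeon and merge distortion}\label{sec:mergeon}
A \textbf{graphon} is a symmetric Borel function $W:[0,1]^2\to[0,1]$. We write $\mu$ for Lebesgue measure, and
\[
m(x)=\operatorname*{ess\,sup}_{y}W(x,y)
\]
for the \textbf{height} of $x$.

Let $\lambda\in[0,1)$. The decomposition of a kernel into irreducible parts (\cite[Lemma 5.17]{BJR}; see also \cite{Janson}), applied to $\mathbf 1\{W>\lambda\}$, gives at most countably many disjoint sets $C$ of positive measure, the \textbf{$\lambda$-components}, with two properties:
\begin{itemize}
\item $W\le\lambda$ a.e.\ outside the union of the squares $C\times C$;
\item no $C$ splits into two sets of positive measure between which $W\le\lambda$ a.e.
\end{itemize}
For $\lambda'<\lambda$, each $\lambda$-component lies in a $\lambda'$-component up to a null set. We use rational levels only and delete a null set, so that these inclusions are exact. The \textbf{mergeon} is
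\[
M(x,y)=\sup\{\lambda\in\mathbb Q\cap[0,1):\ x\text{ and }y\text{ lie in the same $\lambda$-component}\},\qquad\sup\emptyset=0 .
\]
It agrees a.e.\ with the mergeon of \cite{EBW16}. Indeed, up to null sets, a $\lambda$-component lies in one of their clusters of level $\lambda$, and such a cluster lies in a $\lambda'$-component for each $\lambda'<\lambda$. Note that $M$ and $m$ depend on $\mu$ only through its null sets.

Let $\nu$ be a probability measure with the same null sets as $\mu$, which we write $\nu\sim\mu$. Let $U_1,U_2,\dots$ be i.i.d.\ with law $\nu$. For $i\ne j$ put $P_{ij}=W(U_i,U_j)$ and $M_{ij}=M(U_i,U_j)$, and put $P_{ii}=0$, $M_{ii}=1$. We call $(i,j)$ a \textbf{cross pair} if $i\not\equiv j\pmod 3$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:M}
Almost surely:
\begin{itemize}
\item[(a)] $M_{ik}\ge\min(M_{ij},M_{jk})$ for all $i,j,k$;
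\item[(b)] $P_{ij}\le M_{ij}\le m(U_i)$ for all $i\ne j$;
\item[(c)] for all $i\ne j$ and $\eps>0$, there is a finite path from $i$ to $j$ in $\mathbb N$ each of whose steps is a cross pair $(k,l)$ with $P_{kl}\ge M_{ij}-\eps$.
\end{itemize}
\end{lemma}

A \textbf{dendrogram} is a symmetric $n\times n$ matrix with entries in $[0,1]$ and unit diagonal that satisfies (a). For a dendrogram $\Mt$, each relation $\Mt_{ij}\ge\lambda$ is an equivalence relation, and the classes of all these relations form a hierarchical clustering. We use the two losses
\[
\mathcal L_1(\Mt)=\frac1{n^2}\sum_{i\ne j}|\Mt_{ij}-M_{ij}|,\qquad
\mathcal L_\infty(\Mt)=\max_{i\ne j}|\Mt_{ij}-M_{ij}| .
\]
The loss of \cite{EBW16} applies to a hierarchical clustering without heights. If $\mathcal C(i,j)$ is its smallest cluster containing $i$ and $j$, its \textbf{merge distortion} is
\[
\max_{i\ne j}\Big(M_{ij}-\min_{k,l\in\mathcal C(i,j)}M_{kl}\Big).
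\]
For the clustering of a dendrogram $\Mt$, this is at most $2\mathcal L_\infty(\Mt)$, because $\Mt_{kl}\ge\Mt_{ij}$ on $\mathcal C(i,j)$.

\subsection{Cut norm}
Let $H$ be a real matrix. For sets $X$ of rows and $Y$ of columns, $H(X,Y)$ denotes the sum and $\overline H(X,Y)$ the mean of the entries in $X\times Y$. The \textbf{cut norm} is $\|H\|_\square=\max_{X,Y}|H(X,Y)|$. In contrast, $\|H\|_1$ and $\|H\|_2$ are normalized: they are the mean absolute entry and the root mean square entry. Averaging over the blocks of a partition is a contraction for all three norms.

\begin{theorem}[Alon and Naor \cite{AN}]\label{thm:AN}
There are an absolute constant $\kappa\in(0,1]$ and a deterministic polynomial-time algorithm that, given $H$, returns $X,Y$ with $|H(X,Y)|\ge\kappa\|H\|_\square$.
\end{theorem}

\section{Framework}\label{sec:framework}
We observe the adjacency matrix $A$ of a graph on $\{1,\dots,n\}$, with $n\ge6$. Given $U_1,\dots,U_n$, its edges are independent and $\{i,j\}$ is present with probability $\rho P_{ij}$. The sparsity $\rho=\rho_n\in(0,1]$ is known, while $W$, $\nu$ and the $U_i$ are not. The setting of \cite{EBW16} is $\rho=1$ and $\nu=\mu$. We put $B=A/\rho$ and $d=n\rho$, and we suppose $d\ge1$. Limits are taken as $n\to\infty$ with $W$ and $\nu$ fixed, unless a supremum is displayed. Each result uses some of the following assumptions.
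\begin{itemize}
\item \textbf{A1.} $d\to\infty$.
\item \textbf{A2.} $d/\log n\to\infty$.
\item \textbf{A3.} $W$ is \textbf{visible}: for each $\eps>0$ there are finitely many absolutely continuous probability measures $\pi_1,\dots,\pi_J$ such that
\[
\max_{k\le J}\int W(x,y)\,d\pi_k(y)\ \ge\ m(x)-\eps\qquad\text{for a.e. }x .
\]
\end{itemize}
Assumption \textbf{A3} says that the height of every point can be read from its edge densities to finitely many fixed populations. It does not involve $\nu$ or the topology of $[0,1]$.

Here is a sufficient condition. Suppose that for each $\eps$ there is $h>0$ such that almost every row $W(x,\cdot)$ is at least $m(x)-\eps$ on some interval of length $h$. Then the uniform measures on the cells of a grid of mesh at most $h/2$ satisfy \textbf{A3}. This covers continuous graphons, graphons that are Lipschitz on the blocks of a finite partition into intervals, and geometric graphons such as $\mathbf 1\{|x-y|\le r\}$. It places no restriction on how the interval varies with $x$, or on the regularity of the rest of the row.

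\section{Procedure and results}\label{sec:results}
\subsection{A lower confidence bound for the tree}
The procedure has one parameter $\tau\in[1,3\log n]$. Put
\[
t=\lfloor\tau/20\rfloor,\qquad r=\lfloor ne^{-\tau/2}\rfloor,\qquad \xi=6n^2/\sqrt d .
\]
Split the vertices into three \textbf{blocks} $V_1,V_2,V_3$ according to their residues modulo $3$.

\medskip\noindent\textbf{Histograms.} In each block, start from the trivial partition and repeat the following operation $t$ times. Let $\mathcal P$ be the current partition of $V_b$, and let $B_{\mathcal P}$ be the matrix obtained by averaging $B$ over the products of its parts. Apply Theorem \ref{thm:AN} to $B-B_{\mathcal P}$ on $V_b\times V_b$, and refine $\mathcal P$ by the two sets returned. A \textbf{cell} is a part of any of the partitions so obtained, the trivial ones included. The number of cells is at most
\[
N=4^{t+1}\le4e^{\tau/14}.
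\]

\noindent\textbf{Cores.} Let $e=\{S,T\}$ be a pair of cells from different blocks, and let $\beta_e=\overline B(S,T)$. Apply Theorem \ref{thm:AN} to the matrix $H=B-\beta_e$ on $S\times T$, and put $\Delta_e=|H(X,Y)|/\kappa$. Thus $\|H\|_\square\le\Delta_e\le\|H\|_\square/\kappa$. Define
\[
\eta_e=\Big(\frac{\Delta_e+\xi}{|S||T|}\Big)^{1/3},\qquad \ell_e=\beta_e-\eta_e .
\]
The pair $e$ is a \textbf{core} if $\eta_e\le1/3$.

\medskip\noindent\textbf{Thickening.} For a vertex $i$ and a cell $S$ outside the block of $i$, put
\[
a(i,S)=\overline B(\{i\},S)-\pen(S),\qquad \pen(S)=\sqrt{\frac{2\tau}{\rho|S|}}+\frac{\tau}{\rho|S|}.
\]
For a core $e$, let $w(i,e)$ be the projection onto $[0,1]$ of
\[
\min\Big(\ell_e,\ \max_S a(i,S)-\eta_e\Big),
\]
where $S$ ranges over the cells of $e$ outside the block of $i$. The set $\{i:w(i,e)\ge\lambda\}$ is the thickening of $e$ at level $\lambda$.

\medskip\noindent\textbf{Linkage.} For cores $e,f$, let $L_0(e,f)$ be the $(r+1)$-th largest of the $n$ numbers $\min(w(i,e),w(i,f))$. For $e\ne f$, let $L(e,f)$ be the maximum, over chains of cores from $e$ to $f$, of the smallest value of $L_0$ along the chain. Put $L(e,e)=1$. Choose for each vertex $i$ a core $e_i$ that maximizes $w(i,\cdot)$, and set
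\[
\Mh_{ij}=\min\big(w(i,e_i),\,L(e_i,e_j),\,w(j,e_j)\big)\qquad(i\ne j).
\]
If there is no core, set $\Mh_{ij}=0$. Since $L(e,g)\ge\min(L(e,f),L(f,g))$, the matrix $\Mh$ with unit diagonal is a dendrogram.

\medskip\noindent\textbf{Computation.} As $N\le4n^{3/14}$, the procedure makes polynomially many arithmetic operations and calls to Theorem \ref{thm:AN}.

\medskip\noindent\textbf{Validity.} The first guarantee is non-asymptotic and needs none of \textbf{A1}--\textbf{A3}.

\begin{proposition}\label{prop:honest}
For all $W$ and $\nu$, with probability at least $1-2e^{-n}-8e^{-3\tau/7}$, we have $\Mh_{ij}\le M_{ij}$ for all $i,j$ outside a set of at most $r$ vertices. In particular, if $\tau=3\log n$, then $\Mh_{ij}\le M_{ij}$ for all $i,j$ with probability at least $1-10/n$.
\end{proposition}

\subsection{Consistency and its limits}
\begin{theorem}\label{thm:universal}
Assume \textbf{A1}, and choose $\tau$ with $\tau\to\infty$ and $\tau/d\to0$, for instance $\tau=\min(\sqrt d,3\log n)$. Then $\EE\,\mathcal L_1(\Mh)\to0$ for every graphon $W$ and every $\nu\sim\mu$.
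\end{theorem}

No regularity is assumed here. The tree may have infinitely many branches, and the graph may have many isolated vertices. The next theorem places every vertex correctly.

\begin{theorem}\label{thm:uniform}
Assume \textbf{A2} and \textbf{A3}, and take $\tau=3\log n$. Then $\mathcal L_\infty(\Mh)\to0$ in probability for every $\nu\sim\mu$. In particular, the merge distortion tends to $0$ in probability.
\end{theorem}

To state a converse, we must exclude estimators that simply guess the tree of one particular graphon. Call a sequence of estimators $\Mt$ \textbf{honest} if, for each $\eps>0$,
\[
\sup_{W,\ \nu\sim\mu}\PP\Big(\max_{i\ne j}(\Mt_{ij}-M_{ij})>\eps\Big)\to0 .
\]
By Proposition \ref{prop:honest}, $\Mh$ is honest when $\tau=3\log n$.

\begin{theorem}\label{thm:converse}
Suppose that $W$ is not visible. There are $\nu\sim\mu$ and $\eps>0$ such that, for every sequence $\rho_n$ and every honest $\Mt$,
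\[
\limsup_{n\to\infty}\PP\big(\mathcal L_\infty(\Mt)\ge\eps\big)\ge\frac1{2e^2}.
\]
\end{theorem}

Together, the last two theorems give a characterization.

\begin{corollary}
Fix a sequence $\rho_n$ satisfying \textbf{A2}, for instance $\rho_n=1$. A graphon $W$ is visible if and only if some honest estimator is $\mathcal L_\infty$-consistent for $(W,\nu)$ for every $\nu\sim\mu$. A single polynomial-time estimator works for all visible graphons.
\end{corollary}

Finally, none of the three assumptions can be dropped, even for estimators that know $W$ and need not be honest. Let $W_c$ equal $c$ when $x$ and $y$ lie in the same half of $[0,1]$, and $0$ otherwise. This graphon is visible.

\begin{proposition}\label{prop:sharp}
Let $\nu=\mu$.
\begin{itemize}
\item[(i)] If \textbf{A1} fails and $W=W_1$, no estimator has $\EE\,\mathcal L_1\to0$.
\item[(ii)] If \textbf{A2} fails, there is $c\in(0,1]$ such that, for $W=W_c$, no hierarchical clustering method has merge distortion tending to $0$ in probability.
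\item[(iii)] The conclusion of (ii) also holds for $\rho=1$ and $W(x,y)=\mathbf 1\{x+y\le1/2\}$.
\end{itemize}
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}
We work on the almost sure event of Lemma \ref{lem:M}, and we abbreviate ``with probability tending to $1$'' to ``w.h.p.'' Each block has at least $n/4$ vertices.

\subsection{Proof of Proposition \ref{prop:honest}}
\subsubsection{Ingredient 1: concentration}
Call a vertex $i$ \textbf{good} if
\[
|\overline B(\{i\},S)-\overline P(\{i\},S)|\le\pen(S)
\]
for every cell $S$ outside its block. Let $\mathcal E$ be the event that $\|B-P\|_\square\le\xi$ and that at most $r$ vertices are not good.

\begin{lemma}\label{lem:conc}
$\PP(\mathcal E^c)\le2e^{-n}+8e^{-3\tau/7}$.
\end{lemma}
\begin{proof}
Condition on the positions. For fixed $X,Y$, the variable $(A-\rho P)(X,Y)$ is a sum of independent centered variables bounded by $2$, with total variance at most $2nd$. We have $\rho\xi=6n\sqrt d\le6nd$. By Bernstein's inequality, the variable exceeds $\rho\xi$ in absolute value with probability at most
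\[
2\exp\Big(-\frac{36n^2d}{4nd+8nd}\Big)=2e^{-3n}.
\]
A union bound over the $4^n$ pairs $(X,Y)$ gives the first term.

The cells of a block depend only on the edges inside that block. Condition on these edges as well. For $i$ outside the block of $S$, the variables $A_{ij}$, $j\in S$, remain independent Bernoulli variables with means $\rho P_{ij}\le\rho$. By Bernstein's inequality, $i$ fails to be good with probability at most $2Ne^{-\tau}$. By Markov's inequality, at least $r+1$ vertices fail with probability at most $2Ne^{-\tau/2}\le8e^{-3\tau/7}$.
\end{proof}

\subsubsection{Ingredient 2: a thickened core lies in one cluster}
\begin{lemma}\label{lem:core}
On $\mathcal E$, each core $e$ has a vertex $v_e$ such that $M_{iv_e}\ge w(i,e)$ for every good vertex $i$.
\end{lemma}
\begin{proof}
Write $e=\{S,T\}$, $\eta=\eta_e$ and $\ell=\ell_e$. Let $X\subset S$ and $Y\subset T$ satisfy $|X|\ge\eta|S|$ and $|Y|\ge\eta|T|$. Then
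\[
\overline P(X,Y)\ge\beta_e-\frac{\Delta_e+\xi}{\eta^2|S||T|}=\ell .
\]
So some $(x,y)\in X\times Y$ has $M_{xy}\ge P_{xy}\ge\ell$. In particular $\ell\le1$.

Consider the classes of the equivalence relation $M_{jk}\ge\ell$. For a union $Z$ of classes, put $s(Z)=|Z\cap S|/|S|$ and $s'(Z)=|Z\cap T|/|T|$. Taking $X=S\cap Z$ and $Y=T\setminus Z$ above, we see that $s(Z)\ge\eta$ implies $s'(Z)>1-\eta$. The same holds with $s$ and $s'$ exchanged. Let $Z$ be minimal with $\max(s(Z),s'(Z))\ge\eta$. Then $s(Z)$ and $s'(Z)$ both exceed $1-\eta$. If $Z$ consisted of several classes, it would split into two smaller unions, and minimality would give $s(Z)<2\eta\le1-\eta$. Hence $Z$ is a single class. Choose $v_e\in Z$.

Let $i$ be good, with $w=w(i,e)>0$. Then $w\le\ell$, and one of the two cells, say $S$, lies outside the block of $i$ and satisfies $\overline P(\{i\},S)\ge a(i,S)\ge w+\eta$. The vertices of $S\setminus Z$ contribute at most $\eta$ to this mean. So some $j\in S\cap Z$ has $P_{ij}\ge w$, and $M_{iv_e}\ge\min(P_{ij},M_{jv_e})\ge w$.
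\end{proof}

\subsubsection{Putting the ingredients together}
\begin{proof}[Proof of Proposition \ref{prop:honest}]
Work on $\mathcal E$. For cores $e,f$, there are $r+1$ vertices $i$ with $w(i,e)\ge L_0(e,f)$ and $w(i,f)\ge L_0(e,f)$. One of them is good, so Lemma \ref{lem:core} and Lemma \ref{lem:M}(a) give $M_{v_ev_f}\ge L_0(e,f)$. Along chains, this gives $M_{v_ev_f}\ge L(e,f)$. For good $i$ and $j$, we conclude that
\[
M_{ij}\ge\min\big(M_{iv_{e_i}},M_{v_{e_i}v_{e_j}},M_{v_{e_j}j}\big)\ge\Mh_{ij}.
\]
If $\tau=3\log n$, then $r=0$ and $2e^{-n}+8n^{-9/7}\le10/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}\label{sec:proofuniversal}
It remains to bound $\Mh$ from below. We show that $\Mh$ nearly dominates $P$ on most cross pairs. Since $\Mh$ is a dendrogram, Lemma \ref{lem:M}(c) then forces it to nearly dominate $M$. Throughout this subsection $\tau\to\infty$ and $\tau/d\to0$. Hence $\mathcal E$ holds w.h.p., $r=o(n)$ and $\xi=o(n^2)$.

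\subsubsection{Ingredient 1: one of the histograms is accurate in $L^1$}
Put $K=(d/\tau)^{1/8}$, so that $K\to\infty$. In each block, select one of the computed partitions that has at most $K$ parts. Let $S(i)$ be the selected part containing $i$. For a cross pair, put
\[
R_{ij}=P_{ij}-\overline P(S(i),S(j)).
\]
We make the selection that minimizes the mean of $|R_{ij}|$ over the cross pairs. It is used only in the analysis.

\begin{lemma}\label{lem:L1}
The mean of $|R_{ij}|$ over the cross pairs tends to $0$ in probability.
\end{lemma}
\begin{proof}
Fix $\delta>0$. Choose a partition of $[0,1]$ into $q$ intervals, and a graphon $W^0$ that is constant on their products, with $\int|W-W^0|\,d\nu^{\otimes2}\le\delta/2$. Put $P^0_{ij}=W^0(U_i,U_j)$ for all $i,j$. By Chebyshev's inequality, the following hold w.h.p.: $\|P-P^0\|_1\le\delta$ on every $V_b\times V_{b'}$, including $b=b'$, and the frequencies of each interval in the three blocks are within a factor $2$ of each other. Assume this and $\mathcal E$.

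\emph{Accuracy in cut norm.} We work on $V_b\times V_b$, with $n_b=|V_b|$ and $\theta=\delta/q^2$. Suppose that the current partition $\mathcal P$ has $\|P-P_{\mathcal P}\|_\square>\theta n_b^2$. The matrices $B-B_{\mathcal P}$ and $P-P_{\mathcal P}$ differ by at most $2\xi$ in cut norm. So for large $n$ the sets returned satisfy
\[
|(P-P_{\mathcal P})(X,Y)|\ge\kappa(\theta n_b^2-2\xi)-2\xi\ge\kappa\theta n_b^2/2 .
\]
The sets $X$ and $Y$ are unions of parts of the refinement $\mathcal P'$, so $P_{\mathcal P'}(X,Y)=P(X,Y)$. By orthogonality and the Cauchy--Schwarz inequality,
\[
\|P_{\mathcal P'}\|_2^2-\|P_{\mathcal P}\|_2^2=\|P_{\mathcal P'}-P_{\mathcal P}\|_2^2\ge(\kappa\theta/2)^2 .
\]
This can happen at most $4/(\kappa\theta)^2$ times. As $t\to\infty$ and $K\to\infty$, for large $n$ some computed partition $\mathcal P_b$ with at most $K$ parts has $\|P-P_{\mathcal P_b}\|_\square\le\theta n_b^2$.

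\emph{Accuracy in $L^1$ within a block.} The entries of $H=P-P_{\mathcal P_b}$ lie in $[-1,1]$, and $P^0$ is constant on $q^2$ rectangles. With the normalized inner product,
\[
\|H\|_2^2=\langle H,P\rangle=\langle H,P^0\rangle+\langle H,P-P^0\rangle\le q^2\theta+\delta=2\delta .
\]
Hence $\|P^0-P_{\mathcal P_b}\|_1\le\delta':=\delta+\sqrt{2\delta}$.

\emph{Passing to two blocks.} Let $E_b$ be the operator that averages the row index over the parts of $\mathcal P_b$. It fixes $P_{\mathcal P_b}$, so $\|P^0-E_bP^0\|_1\le2\delta'$ on $V_b\times V_b$. Column $j$ of $P^0-E_bP^0$ depends only on the interval containing $U_j$. Comparing frequencies, we get $\|P^0-E_bP^0\|_1\le4\delta'$ on $V_b\times V_{b'}$. By symmetry, the same bound holds for averaging the column index over $\mathcal P_{b'}$. Thus $P^0$ is within $8\delta'$ of its average over $\mathcal P_b\times\mathcal P_{b'}$, and $P$ is within $8\delta'+2\delta$ of its own. As $\delta$ is arbitrary, the lemma follows.
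\end{proof}

Call a selected part \textbf{large} if it has at least $n/K^2$ vertices. All but $3n/K$ vertices lie in large parts. For large parts $S,T$,
\begin{equation}\label{eq:large}
\pen(S)\le\sqrt2K^{-3}+K^{-6}\to0,\qquad\frac{\xi}{|S||T|}\le\frac{6}{\sqrt\tau}\to0 .
\end{equation}
Say that a cross pair $(i,j)$ is \textbf{$\eps$-covered} if $S(i)$ and $S(j)$ are large, $e=\{S(i),S(j)\}$ is a core with $\eta_e\le\eps$, and
\[
\min\big(\ell_e,w(i,e),w(j,e)\big)\ge P_{ij}-\eps .
\]

\begin{lemma}\label{lem:covered}
For each $\eps\in(0,1)$, all but $o_P(n^2)$ cross pairs are $\eps$-covered.
\end{lemma}
\begin{proof}
For a cross pair $(i,j)$, write $S=S(i)$, $T=S(j)$ and $e=\{S,T\}$. Consider the means of $|R|$ over the four sets $\{(i,j)\}$, $\{i\}\times T$, $S\times\{j\}$ and $S\times T$, and call the last one $\sigma_e$. Each of the four has the same average over the cross pairs, and this average is $o_P(1)$ by Lemma \ref{lem:L1}. On $\mathcal E$ we have $|\beta_e-\overline P(S,T)|\le\xi/(|S||T|)$. Hence $\|B-\beta_e\|_\square\le2\xi+\sigma_e|S||T|$ on $S\times T$, and
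\[
\eta_e^3\le\frac1\kappa\Big(\sigma_e+\frac{3\xi}{|S||T|}\Big).
\]
By Markov's inequality and \eqref{eq:large}, all but $o_P(n^2)$ cross pairs have the following properties. Both vertices are good and both parts are large. The four means are at most $\eps/4$, and so are $\eta_e$, $|\beta_e-\overline P(S,T)|$, $2\pen(S)$ and $2\pen(T)$.

For such a pair, $e$ is a core and $\ell_e\ge\overline P(S,T)-\eps/2\ge P_{ij}-\eps$. Moreover,
\[
a(i,T)-\eta_e\ge\overline P(\{i\},T)-\eps/2\ge\overline P(S,T)-3\eps/4\ge P_{ij}-\eps ,
\]
and the same bound holds for $a(j,S)-\eta_e$.
\end{proof}

\subsubsection{Ingredient 2: the linkage loses few vertices}
\begin{lemma}\label{lem:link}
There is a set $F$ of at most $rN^4$ vertices such that $\Mh_{ij}\ge\min(w(i,f),w(j,f))$ for all distinct $i,j\notin F$ and every core $f$.
\end{lemma}
\begin{proof}
For each ordered pair of cores $(e,f)$, rank the vertices with $e_i=e$ by decreasing $w(\cdot,f)$. Put the first $r$ of them in $F$, or all of them if there are fewer. Let $i\notin F$ and let $f$ be a core. The vertex $i$ and the $r$ vertices removed for $(e_i,f)$ are $r+1$ vertices $k$ with $w(k,e_i)\ge w(k,f)\ge w(i,f)$. Hence $L(e_i,f)\ge w(i,f)$. Also $w(i,e_i)\ge w(i,f)$. The same inequalities hold for $j$, and $L(e_i,e_j)\ge\min(L(e_i,f),L(f,e_j))$.
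\end{proof}
Note that $rN^4\le256\,ne^{-3\tau/14}=o(n)$.

\subsubsection{Putting the ingredients together}
\begin{proof}[Proof of Theorem \ref{thm:universal}]
Fix $\eps\in(0,1)$. By Lemmas \ref{lem:covered} and \ref{lem:link},
\begin{equation}\label{eq:dom}
\Mh_{ij}\ge P_{ij}-\eps
\end{equation}
for all but $o_P(n^2)$ cross pairs. Choose $k$ so large that, with probability at least $1-\eps$, the paths of Lemma \ref{lem:M}(c) for all pairs in $\{1,\dots,6\}$ can be found inside $\{1,\dots,k\}$.

Draw vertices $I_1,\dots,I_k$ independently of each other and of the data, with $I_s$ uniform in the block of residue $s$ modulo $3$. W.h.p.\ they are distinct, and all the cross pairs among them satisfy \eqref{eq:dom}. Given that they are distinct, $U_{I_1},\dots,U_{I_k}$ are i.i.d.\ with law $\nu$. We apply the dendrogram inequality for $\Mh$ along the paths. With probability at least $1-\eps-o(1)$, this gives
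\[
\Mh_{I_sI_{s'}}\ge M_{I_sI_{s'}}-2\eps\qquad\text{for all }1\le s<s'\le6 .
\]
The pair $(I_s,I_{s'})$ is uniform on a product of two blocks, and every such product occurs. Therefore
\[
n^{-2}\,\EE\sum_{i\ne j}(M_{ij}-\Mh_{ij})_+\le3\eps+o(1).
\]
By Proposition \ref{prop:honest}, the same quantity for $(\Mh_{ij}-M_{ij})_+$ is at most $2r/n+\PP(\mathcal E^c)=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}
With $\tau=3\log n$ and \textbf{A2}, all of Section \ref{sec:proofuniversal} applies, and $r=0$. So $F$ is empty, and on $\mathcal E$ every vertex is good and $\Mh\le M$. The proof has three parts:
\begin{itemize}
\item The populations of \textbf{A3} can be taken nearly constant on the selected parts.
\item Consequently every vertex is joined, nearly at its own height, to a fixed proportion of the others.
\item Two such proportions contain a pair on which Theorem \ref{thm:universal} gives the right answer.
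\end{itemize}
For a bounded function $u$, put $h_u(y)=\int W(y,z)u(z)\,d\nu(z)$. Let $\mathcal G$ be the $\sigma$-algebra generated by all the $h_u$. For a function $g$, let $\bar g(j)$ be the mean of $g(U_l)$ over $l\in S(j)$.

\begin{lemma}\label{lem:flat}
Let $g$ be bounded and measurable.
\begin{itemize}
\item[(a)] If $g'=\EE_\nu[g\mid\mathcal G]$, then $h_g=h_{g'}$ a.e.
\item[(b)] If $g$ is $\mathcal G$-measurable, then $n^{-1}\sum_j|g(U_j)-\bar g(j)|\to0$ in probability.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For every bounded $u$, the symmetry of $W$ gives $\int h_{g-g'}\,u\,d\nu=\int(g-g')h_u\,d\nu=0$.

(b) Call $g$ flat if the mean absolute distance from $(g(U_j))_{j\le n}$ to the vectors that are constant on the selected parts is $o_P(1)$. The distance to $\bar g$ is at most twice this distance, so it suffices to prove that $g$ is flat.

Let $|u|\le1$ and $b\ne b'$. On average over $j\in V_b$, the value $h_u(U_j)$ is within $o_P(1)$ of $|V_{b'}|^{-1}\sum_{l\in V_{b'}}P_{jl}u(U_l)$. By Lemma \ref{lem:L1}, replacing $P_{jl}$ by $\overline P(S(j),S(l))$ costs $o_P(1)$ on average, and the result depends only on $S(j)$. So $h_u$ is flat. A Lipschitz function of finitely many flat functions is flat. By the law of large numbers, so is an $L^1(\nu)$ limit of flat functions. Finally, the bounded Lipschitz functions of finitely many $h_u$ are dense in $L^1(\mathcal G,\nu)$.
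\end{proof}

\begin{lemma}\label{lem:anchor}
For each $\eps\in(0,1)$ there is $c>0$ such that, w.h.p., every vertex $i$ has at least $cn$ vertices $j\ne i$ with
\[
P_{ij}\ge m(U_i)-\eps\qquad\text{and}\qquad\Mh_{ij}\ge m(U_i)-3\eps .
\]
\end{lemma}
\begin{proof}
Call $j$ \emph{anchored} if some $\eps$-covered pair $(j,l)$ has $P_{jl}\ge m(U_j)-\eps$. We first show that all but $o_P(n)$ vertices are anchored. The function $p(x)=\nu\{y:W(x,y)\ge m(x)-\eps\}$ is positive. Fix $\alpha>0$. By Hoeffding's inequality, w.h.p.\ every $j$ with $p(U_j)\ge\alpha$ lies in at least $\alpha n/4$ cross pairs $(j,l)$ with $P_{jl}\ge m(U_j)-\eps$. By Lemma \ref{lem:covered}, only $o_P(n)$ of these $j$ fail to be anchored. Since $\nu\{p<\alpha\}\to0$ as $\alpha\to0$, the claim follows.

Put $\delta=\eps/24$. Apply \textbf{A3} with tolerance $\delta/2$, and approximate each $d\pi_k/d\nu$ within $\delta/2$ in $L^1(\nu)$ by a bounded density. Then condition on $\mathcal G$ and use Lemma \ref{lem:flat}(a). We obtain $\mathcal G$-measurable densities $g_1,\dots,g_J$, bounded by some $\Gamma$, such that
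\[
\min_{k\le J}\int\big(m(x)-W(x,y)\big)g_k(y)\,d\nu(y)\le\delta\qquad\text{for a.e. }x .
\]
For each $i$, let $g$ be a density attaining this minimum at $U_i$, and fix a block $V_b$ that does not contain $i$. For $j\in V_b$, put $D_j=m(U_i)-P_{ij}\in[0,1]$, and let $\bar D_j$ be the mean of $D$ over $S(j)$.

We apply Hoeffding's inequality given $U_i$, with a union bound over $i$. W.h.p., the mean of $D_jg(U_j)$ over $V_b$ is at most $2\delta$ for every $i$. Next we apply Lemma \ref{lem:flat}(b) and the law of large numbers to the finitely many $g_k$. W.h.p., for every $i$,
\[
\frac1{|V_b|}\sum_{j\in V_b}\bar D_j\,\bar g(j)=\frac1{|V_b|}\sum_{j\in V_b}D_j\,\bar g(j)\le3\delta,
\qquad\frac1{|V_b|}\sum_{j\in V_b}\bar g(j)\ge\frac34 .
\]
The equality holds because $\bar g$ is constant on parts. By Markov's inequality, the vertices $j$ with $D_j\le\eps$ and $\bar D_j\le\eps$ contribute at least $3/4-6\delta/\eps=1/2$ to the last mean. Since $\bar g\le\Gamma$, there are at least $n/(8\Gamma)$ of them. W.h.p., for every $i$, at least $n/(9\Gamma)$ of them are anchored.

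Let $j$ be one of these, and let $e=\{S(j),S(l)\}$ be the core that anchors it. We have $m(U_j)\ge P_{ij}\ge m(U_i)-\eps$. Therefore
\[
\min(\ell_e,w(j,e))\ge P_{jl}-\eps\ge m(U_i)-3\eps .
\]
On $\mathcal E$ the vertex $i$ is good, and $S(j)$ is a large cell outside its block. By \eqref{eq:large}, for large $n$,
\[
a(i,S(j))-\eta_e\ge m(U_i)-\bar D_j-2\pen(S(j))-\eps\ge m(U_i)-3\eps .
\]
Hence $w(i,e)\ge m(U_i)-3\eps$, and Lemma \ref{lem:link} gives the same bound for $\Mh_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Fix $\eps\in(0,1)$, and take $c$ from Lemma \ref{lem:anchor}. By Theorem \ref{thm:universal}, w.h.p.\ fewer than $c^2n^2/2$ ordered pairs $(j,j')$ have $\Mh_{jj'}<M_{jj'}-\eps$. Assume this, the conclusion of Lemma \ref{lem:anchor} and $\mathcal E$, and let $n$ be large.

Given $i\ne i'$, we can choose $j$ for $i$ and $j'$ for $i'$ as in Lemma \ref{lem:anchor}, with $\Mh_{jj'}\ge M_{jj'}-\eps$. By Lemma \ref{lem:M}(b), both $m(U_i)$ and $m(U_{i'})$ are at least $M_{ii'}$. Hence
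\[
M_{jj'}\ge\min(P_{ji},M_{ii'},P_{i'j'})\ge M_{ii'}-\eps ,
\]
and so
\[
\Mh_{ii'}\ge\min(\Mh_{ij},\Mh_{jj'},\Mh_{j'i'})\ge M_{ii'}-3\eps .
\]
As $\Mh\le M$ on $\mathcal E$, we get $\mathcal L_\infty(\Mh)\le3\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse} and Proposition \ref{prop:sharp}}
\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose a rational $\eps\in(0,1/5)$ such that \textbf{A3} fails at tolerance $5\eps$. We reweight $\mu$ so that, along a subsequence, the sample often contains one or two points whose height cannot be certified.

\emph{Construction of $\nu$.} Put $n_k=2^{2^k}$ and $\nu_0=\mu$. Suppose that $\nu_{k-1}\sim\mu$ is given, and write $n=n_k$. Choose a finite partition of $[0,1]$ into intervals $I$, and a graphon $W^0$ that is constant on their products, with
\[
\int|W-W^0|\,d\nu_{k-1}^{\otimes2}\le n^{-3}.
\]
Put $\phi(x,I)=\int W(x,y)\,d\nu_{k-1}(y\mid I)$. As \textbf{A3} fails, $\max_I\phi(x,I)<m(x)-5\eps$ on a set of positive measure. Almost every $x$ lies in a $\lambda$-component for each rational $\lambda\in[0,m(x))$. So we can find a rational $\lambda$ and a set $Z$, contained in a single $\lambda$-component, such that $0<\nu_{k-1}(Z)\le n^{-3}$ and
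\begin{equation}\label{eq:hidden}
\max_I\phi(x,I)<m(x)-5\eps<\lambda-4\eps\qquad(x\in Z).
\end{equation}
In particular $\lambda>4\eps$. Let $C$ be the $(\lambda-2\eps)$-component containing $Z$, and set
\[
\nu_k=(1-1/n)\,\nu_{k-1}+(1/n)\,\mu(\cdot\mid Z).
\]
The measures $\nu_k$ converge in total variation to an absolutely continuous $\nu\ge\mu/2$, which is within $2/n_k^2$ of $\nu_k$. Samples of size $n_k$ from $\nu$ and $\nu_k$ can thus be coupled to agree w.h.p., and we may work with $\nu_k$. Each vertex is then \emph{planted} with probability $1/n$, in which case its position is drawn from $\mu(\cdot\mid Z)$. Otherwise its position is drawn from $\nu_{k-1}$. All limits below are as $k\to\infty$.

\emph{Case 1: $\nu_{k-1}(C)\ge1/n$.} Define a graphon $W'$ by $W'=W^0$ on $Z^c\times Z^c$, by $W'=0$ on $Z\times Z$, and by $W'(x,y)=\phi(x,I)$ for $x\in Z$ and $y\in I\setminus Z$. Condition on the event that exactly one vertex $i$ is planted, which has probability at least $1/e$.

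We compare the laws of $(i,A)$ under $W$ and $W'$. Under $W$, using $W^0$ for the edges between unplanted vertices changes the law by at most $1/n$ in total variation. After this change, the position of $U_j$ within its interval $I$ affects only the edge $\{i,j\}$. Integrating it out, that edge has probability $\rho\,\phi(U_i,I)$, and all edges are independent given $U_i$ and the intervals. This is the law under $W'$, up to the probability, at most $n^{-2}$, that an unplanted vertex falls in $Z$.

By \eqref{eq:hidden}, the height of $U_i$ for $W'$ is below $\lambda-4\eps$. Honesty and Lemma \ref{lem:M}(b) give $\max_{j\ne i}\Mt_{ij}\le\lambda-3\eps$ w.h.p.\ under $W'$, hence also under $W$. But with conditional probability at least $1-1/e-o(1)$, some other $U_j$ lies in $C$, and then $M_{ij}\ge\lambda-2\eps$. So $\mathcal L_\infty(\Mt)\ge\eps$ with probability at least $e^{-1}(1-e^{-1})-o(1)$.

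\emph{Case 2: $\nu_{k-1}(C)<1/n$.} Let $W'$ equal $\eps$ on $C\times C$ and $W$ elsewhere. Almost every point of $C$ has height at most $\lambda-2\eps$ for $W'$. Consider the event that exactly two vertices $i,i'$ are planted and that no other vertex falls in $C$. Its probability is at least $1/(2e^2)-o(1)$.

On this event, and given the positions, the laws of $A$ under $W$ and $W'$ differ only in the edge $\{i,i'\}$. The likelihood ratio is at most $\max(1/\eps,1/(1-\eps))=1/\eps$. By honesty, the probability that this event occurs together with $\Mt_{ii'}>\lambda-\eps$ is $o(1)$ under $W'$, hence also under $W$. But under $W$ we have $M_{ii'}\ge\lambda$. So $\mathcal L_\infty(\Mt)\ge\eps$ with probability at least $1/(2e^2)-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $W_c$, label each vertex by the half that contains its position. In (i) and (ii) we pass to a subsequence along which $\rho=O(\log n/n)$. Suppose that $i$ is isolated. Given the graph and the other labels, the odds of the two labels for $i$ are $(1-c\rho)^{s}$, where $s$ is the difference between the two label counts among the other vertices. W.h.p.\ $|s|\le n^{2/3}$, and then these odds are $1+o(1)$.

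(i) Take $c=1$ and a subsequence along which $d$ is bounded. Each vertex $i$ is isolated with probability at least $(1-\rho)^n$, which is bounded below. If it is isolated and $|s|\le n^{2/3}$, each $M_{ij}$ is conditionally $0$ or $1$ with probabilities $1/2+o(1)$. Hence $\EE\,\mathcal L_1$ is bounded below.

For (ii) and (iii) we use the following observation. Suppose that $M_{ij}\in\{0,c\}$ for $i\ne j$, and that a clustering has merge distortion below $c$. Then each class $Q$ of the relation $M_{ij}\ge c$ with $|Q|\ge2$ is a cluster. Indeed, for fixed $i\in Q$, the clusters $\mathcal C(i,j)$, $j\in Q\setminus\{i\}$, are nested and contained in $Q$, so the largest one is $Q$.

(ii) Choose $c$ such that $c\rho\le(\log n)/(2n)$ along a subsequence. The graph can be coupled to lie inside an Erd\H os--R\'enyi graph with this edge probability, so it has an isolated vertex w.h.p.\ \cite{ER}. Let $i$ be the first one, and let $Q_1,Q_2$ be the label classes of the other vertices. W.h.p.\ both are nonempty, and then $Q_1\cup\{i\}$ and $Q_2\cup\{i\}$ cannot both be clusters. So the merge distortion is $c$ with probability at least $1/2-o(1)$.

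(iii) Here $M=1$ on $[0,1/2)^2$ and $M=0$ elsewhere, a.e. Let $Q=\{i:U_i<1/2\}$. W.h.p.\ the graph has an edge and some vertex lies outside $Q$. All vertices outside $Q$ are isolated. With probability tending to $e^{-1}-e^{-2}$, some $U_i$ lies in $(1/2-1/n,1/2)$ and no $U_j$ lies in $[0,1/n]$. In that case $Q$ also contains an isolated vertex.

Condition on the graph and on $|Q|$. By exchangeability, $Q$ consists of the non-isolated vertices and of a uniformly chosen set of isolated vertices of the right size. On the above events there are at least two possibilities for $Q$. A hierarchical clustering has at most one cluster of a given size containing a given nonempty set. So the merge distortion is $1$ with probability at least $(e^{-1}-e^{-2})/2-o(1)$.
\end{proof}

\section{An illustration}\label{sec:illustration}
We give a visible graphon to which the max-norm approach cannot apply. Take $\rho=1$ and $\nu=\mu$. Let $W(x,y)=3/4$ if $x$ and $y$ lie in the same half of $[0,1]$ and $|x-y|\le1/4$, and let $W(x,y)=1/4$ otherwise. This describes two geometric communities in a noisy background. The mergeon is $3/4$ within each half and $1/4$ between the halves. Every row attains its height on an interval of length $1/4$, so Theorem \ref{thm:uniform} recovers all the merge heights.

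\begin{proposition}
For this graphon, every estimator $\widetilde P$ satisfies
\[
\liminf_{n\to\infty}\PP\Big(\max_{i\ne j}|\widetilde P_{ij}-P_{ij}|\ge1/4\Big)>0 .
\]
\end{proposition}
\begin{proof}
Condition on $U_2,\dots,U_n$. Call $j\ge2$ lonely if $U_j\in(0.3,0.45)$ and no other $U_l$, $l\ge2$, lies within $1/n$ of $U_j$. The expected number of lonely vertices is $(0.15e^{-2}+o(1))n$. For each lonely $j$, consider the interval of length $1/n$ centered at $U_j-1/4$. These intervals are disjoint, and for large $n$ they lie in $(0,1/4)$.

As $U_1$ ranges over the interval of $j$, the matrix $P$ is constant on each half of the interval. The two values differ only at the pair $\{1,j\}$, where they are $1/4$ and $3/4$. The two laws of the graph are therefore at total variation distance $1/2$. So, given that $U_1$ lies in this interval, $|\widetilde P_{1j}-P_{1j}|\ge1/4$ with probability at least $1/4$. Summing over the intervals gives the bound $0.15e^{-2}/4$ for the lower limit.
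\end{proof}

\section{Discussion}
Recovering the cluster tree of a graphon requires neither smoothness nor a dense graph. Almost all merge heights can be estimated for every graphon exactly when the degree diverges. All of them can be estimated honestly, under every reweighting, exactly when the graphon is visible, provided the degree is much larger than $\log n$.

The results have limits. Apart from Proposition \ref{prop:honest}, the guarantees are asymptotic, and we prove no rate of convergence. The procedure runs in polynomial time, but its constants are chosen for the proofs and we have not tested it numerically. It assumes a bounded graphon and uses $\rho$. A fixed multiple $\rho'\in[\rho,1]$ of $\rho$ can be used instead, since this only rescales $W$ and its tree. Optimal rates for discontinuous graphons, and an extension to unbounded graphons with heavy-tailed degrees, remain to be found.

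\appendix
\section{Proof of Lemma \ref{lem:M}}\label{app}
\begin{proof}
(a) follows from the nesting of the components.

(b) For each rational $\lambda$, almost every $(x,y)$ with $W(x,y)>\lambda$ lies in the square of a $\lambda$-component. Hence $W\le M$ a.e. Next, almost every point $x$ of a $\lambda$-component $C$ has $m(x)>\lambda$. Otherwise, a subset of $C\cap\{m\le\lambda\}$ of measure strictly between $0$ and $\mu(C)$ would split $C$. Hence $M(x,y)\le m(x)$ a.e.

(c) The claim is trivial if $M_{ij}=0$. Otherwise, by countability, it suffices to fix a rational $\lambda$ and a $\lambda$-component $C$, and to find a path with all values above $\lambda$, almost surely on the event $U_i,U_j\in C$. For $x\in C$, define
\[
Y_1(x)=\{y\in C:W(x,y)>\lambda\},\qquad
Y_{k+1}(x)=\big\{z\in C:\ \mu\{y\in Y_k(x):W(y,z)>\lambda\}>0\big\}.
\]
By the proof of (b), $Y_1(x)$ has positive measure for a.e.\ $x\in C$. By Fubini's theorem, so does $Y_2(x)$. Let $Y=\bigcup_{k\ge2}Y_k(x)$. By construction, $W\le\lambda$ a.e.\ on $Y\times(C\setminus Y)$. As $C$ does not split, $C\setminus Y$ is null. Thus, almost surely on our event, $U_j\in Y_k(U_i)$ for some $k\ge2$.

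The set of $y\in Y_{k-1}(U_i)$ with $W(y,U_j)>\lambda$ has positive measure. Almost surely it contains some $U_l$, where $l$ exceeds all the indices used so far and its residue modulo $3$ differs from those of $j$ and $i$. Take the first such $l$, and repeat with $l$ in place of $j$. After $k-1$ steps we reach an index whose position lies in $Y_1(U_i)$ and whose residue differs from that of $i$. Joining it to $i$ completes the path.
\end{proof}
\end{document}
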